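\documentclass[11pt,hidelinks]{article}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{definition*}{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark} \newtheorem*{remark*}{Remark}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\N}{{N}}

\title{Online matching games in bipartite expanders:\\ load 1 and the optimal load of fast strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online matching game, left nodes of a fixed bipartite graph arrive and depart forever, and each arriving node must immediately receive a neighbor, which it keeps until it departs. The load is the largest number of left nodes that share a right node. Bauwens and Zimand proved that a lossless expander with $N$ left nodes and left degree $D$ has a strategy with load $O(\log N)$ and runtime $O(D\log N)$, and they asked whether the load or the required expansion can be reduced.

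We reduce both, with the same runtime. Expansion $(\frac12+\eps)D$ gives load
\[
  O\Big(1+\frac{\log^2 N}{(D+\log N)\log D}\Big),
\]
and the load is exactly $1$ once $D\ge C\log^2N/\log\log N$. The strategy colors the right nodes at random once and is deterministic afterwards. With high probability over the coloring, it never loses.

We prove an unconditional matching lower bound. It holds for graphs with expansion $D-2$, and for algorithms with runtime $N^{\delta/2}$ that receive $N^{1-\delta}$ bits of advice about the graph. For deterministic algorithms without advice, the optimal load is $\Theta(\log N/\log D)$. The upper bounds extend to robust expanders, which include spectral expanders.
\end{abstract}

\section{Introduction}

Let $\N(S)$ denote the set of neighbors of a set $S$. We say that a bipartite graph has {\em $e$-expansion up to~$K$} when $\#\N(S)\ge e\#S$ for all left sets $S$ with $\#S\le K$. By Hall's theorem, $1$-expansion up to $K$ is exactly what is needed to match any $K$ left nodes that are known in advance.

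Feldman, Friedman, and Pippenger~\cite{ffp} showed that constant expansion also suffices when nodes come and go, but their strategy takes exponential time. Bauwens and Zimand~\cite{bz} obtained a very fast strategy for lossless expanders, at the price that a right node may be shared by logarithmically many left nodes. How much sharing does speed really require? We determine this up to a constant factor. In particular, no sharing is required if the degree is at least about $\log^2N$.

\subsection*{Online matching game}

\textbf{Game.} We use the game of~\cite{bz}. A graph and parameters $K$ and $\ell$ are fixed. The state is a set $M$ of edges, empty at the start, and the left nodes covered by $M$ are called {\em active}. Requester has 2 kinds of {\em moves}. He may {\em retract} the edge of an active node. If fewer than $K$ nodes are active, he may also {\em request} an inactive node $x$, and then Matcher must add an edge at $x$ to~$M$. (Requests of active nodes need no reply, and we ignore them.) The {\em load} of a right node is its degree in~$M$. Matcher loses if some load exceeds~$\ell$.

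\begin{definition*}
A graph with $N$ left nodes and left degree $D$ has {\em fast online matching up to $K$ with load $\ell$} if Matcher has a strategy that never loses and that processes each move in worst-case time $O(D\log N)$.
\end{definition*}

As in~\cite{bz}, the graph is given by adjacency lists, the strategy may maintain a data structure, and a basic operation on $O(\log N)$-bit numbers takes time $O(\log N)$. The memory is initially zero, and the numerical parameters are known to the algorithm. Logarithms are in base~2. We assume that $2\le D\le N$, that $K\le N$, and that the right size is $O(DN)$.

The main theorem of~\cite{bz} states that $(\frac23D+2)$-expansion up to $K$ implies fast online matching up to $K$ with load $O(\log N)$. Our main result improves this. Let
\[
  \Lambda(N,D)=\frac{\log^2N}{(D+\log N)\log D}.
\]

\begin{theorem}\label{th:main}
For each $\eps>0$ there is a constant $C$ such that every graph with $N$ left nodes, left degree $D$, and $(\frac12+\eps)D$-expansion up to $K$ has fast online matching up to $K$
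\begin{itemize}
\item[(a)] with load $C\log N/\log D$, by a deterministic algorithm that needs no precomputation;
\item[(b)] with load $\lceil C\Lambda(N,D)\rceil$, by a deterministic algorithm that is given a suitable coloring of the right nodes. The number of colors is at most $D$, and a uniformly random coloring is suitable with probability at least $1-1/N$.
\end{itemize}
In particular, if $N\ge4$ and $D\ge C\log^2N/\log\log N$, the graph has fast online matching with load~$1$.
\end{theorem}

A suitable coloring works for all infinite plays at once, even if Requester knows it. One may regard it as advice. Alternatively, the algorithm can draw the color of a node when it first meets the node, and then it needs no precomputation. The graph itself is not modified.

Both bounds are optimal, even for much slower algorithms. A {\em probe} reads the degree of a node or one entry of its adjacency list, on either side of the graph. In the next theorem only probes are counted. Memory and computation are free.

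\begin{theorem}\label{th:lower}
Fix $\delta\in(0,\frac1{10}]$. Let $N$ be large, $3\le D\le N^{\delta/10}$, and $D\log^2N\le K\le N^{1-5\delta}$. For each deterministic algorithm that makes at most $N^{\delta/2}$ probes per move, the following graphs with $N$ left nodes and left degree $D$ exist.
\begin{itemize}
\item[(a)] If the algorithm has no advice: a graph with $(D-1)$-expansion up to $K$ on which Requester can force load at least $\log N/(8\log D)$.
\item[(b)] A graph with $(D-2)$-expansion up to $K$ and at most $N^{1-\delta}/\log N$ right nodes on which, for every advice string of at most $N^{1-\delta}$ bits, Requester can force load at least $\frac{\delta^2}{1200}\Lambda(N,D)$ within $N^{\delta/10}$ moves.
\end{itemize}
\end{theorem}

The advice in (b) is long enough to hold the coloring of theorem~\ref{th:main}. It can also hold all random bits that a fast randomized algorithm uses during these moves. Thus, for such algorithms, $\Theta(\log^2N/\log\log N)$ is the threshold degree at which lossless expansion starts to guarantee load~1.

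Open question 1 of~\cite{bz} asks whether for some $e$ and $\ell$ with $e+\ell\le3$, $e$-expansion implies fast online matching with load $\ell$, without a data structure. By theorem~\ref{th:lower}, the answer is no for all constants $e$ and $\ell$, even with a data structure.

The upper bounds need much less than lossless expansion.

\begin{definition*}
A graph has {\em $\alpha$-robust $g$-expansion up to $K$} if the following holds for all left sets $S$ with $\#S\le K$: each right set that contains at least a fraction $\alpha$ of the neighbors of every node in $S$ has at least $g\#S$ elements.
\end{definition*}

For $\alpha=\frac12$ and $g=2$, this is the condition under which Aggarwal et al.~\cite{abcrss} obtained a polynomial time strategy. The definition makes sense for unequal left degrees as well. If the left degree is $D$, then $g\le D$. Moreover, a right set as in the definition misses at most $(1-\alpha)D\#S$ nodes of $\N(S)$, so
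\begin{equation}\label{eq:robust}
  \text{$e$-expansion implies $\alpha$-robust $(e-(1-\alpha)D)$-expansion.}
\end{equation}

\begin{theorem}\label{th:robust}
Consider a graph with $N$ left nodes and left degree $D$. Let $g\ge8$ and $0<\eps<\frac12$.
\begin{itemize}
\item[(a)] $\frac12$-robust $g$-expansion up to $K$ implies fast online matching up to $K$ with load $16\log N/\log g$.
\item[(b)] $(\frac12-\eps)$-robust $g$-expansion up to $K$ implies the same with load $\lceil 2^{16}\eps^{-2}\Lambda(N,g)\rceil$.
\end{itemize}
The algorithms are of the same types as in the 2 parts of theorem~\ref{th:main}.
\end{theorem}

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{footnotesize}
\begin{tabular}{|l|l|l|l|}
\hline
expansion up to $K$ & load & runtime per move & reference\\
\hline\hline
$1$ & $3$ & exponential & \cite{ffp,bz}\\ \hline
$2D/3+2$ & $1$ & $\poly(N)$ & \cite{bz}, see also \cite{abcrss}\\ \hline
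$2D/3+2$ & $O(\log N)$ & $O(D\log N)$ & \cite{bz}\\ \hline
$(1/2+\eps)D$ & $\Theta(\log N/\log D)$ & $O(D\log N)$, no advice & theorems \ref{th:main}(a), \ref{th:lower}(a)\\ \hline
$(1/2+\eps)D$ & $\lceil\Theta(\Lambda(N,D))\rceil$ & $O(D\log N)$, with coloring & theorems \ref{th:main}(b), \ref{th:lower}(b)\\ \hline
\end{tabular}
\end{footnotesize}
\end{center}

\subsection*{Proof ideas}

The architecture of the algorithm comes from~\cite{bz}. A greedy rule serves polynomially many requests. Meanwhile, a slow procedure reserves matches for endangered nodes, and 2 copies of this system take turns. In~\cite{bz} the greedy rule runs on $O(\log N)$ clones of the right side, and this causes the load.

We show that the clones can be replaced by arbitrary robustly expanding subgraphs, which we call layers, and that $O(\log N/\log g)$ layers suffice if each has expansion $g$. Then we find disjoint layers inside the graph: a random coloring cuts a lossless expander into about $D/\log N$ of them. The load is the number of layers needed divided by the number of colors.

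The lower bound with advice is less direct, since Requester cannot adapt the graph to the replies. We take a random graph and consider, for each right node, the highest load that Requester can produce there by a recursive attack of depth $j$. Suppose that depth $j+1$ is better than depth $j$ for only a fraction $\beta$ of the nodes. Then he can simultaneously bring $D$ random right nodes to their highest loads with probability at least $(1-\beta)^D$. If $\beta$ is a small multiple of $(\log N)/D$, this probability is much larger than $1/N$. So he should be able to do it for the neighbors of some left node, and requesting this node gives a contradiction. Hence each of the $\Theta(\log N/\log D)$ levels of the attack gains $\beta$ on average. The difficulty is that the algorithm's behavior depends on the graph. This is handled by a hitting lemma whose error probability is small enough for a union bound over all advice strings.

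\subsection*{Application: spectral expanders}

An eigenvalue bound does not imply expansion above $D/2$, as one sees by duplicating all vertices. It does imply robust expansion.

\begin{corollary}\label{cor:spectral}
Let $H$ be a $D$-regular graph on $N$ vertices in which all eigenvalues except the largest have absolute value at most $2^{-13}D/\log N$. Then the bipartite double cover of $H$ has fast online matching with load $1$ up to $\lfloor2^{-23}N/\log^2N\rfloor$, using a coloring as above.
\end{corollary}

\subsection*{Open questions}

Theorem~\ref{th:lower} does not cover precomputed tables that are larger than the graph, nor the range $K=N^{1-o(1)}$. We also do not settle open question 2 of~\cite{bz}, which concerns plain $1$-expansion.

\medskip\noindent
\textbf{Open question 1.} Can a precomputed table of size $\poly(N)$ give constant load for all lossless expanders?

\medskip\noindent
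\textbf{Open question 2.} Can a suitable coloring be found in deterministic polynomial time?

\subsection*{Road map}

Section~\ref{sec:poly} presents the slow procedure. Section~\ref{sec:fast} uses it to obtain fast matching from layers. Section~\ref{sec:color} constructs the layers and proves all upper bounds. Section~\ref{sec:lower} and appendix~\ref{app:expander} prove theorem~\ref{th:lower} and can be read independently.

\section{Polynomial time reservations}\label{sec:poly}

In this section, left degrees may be unequal. A left node is {\em heavy} for a right set $Y$ if at least half of its neighbors lie in~$Y$.

\begin{lemma}\label{lem:heavy}
Assume $\frac12$-robust $g$-expansion up to $K$, and let $Y$ be a right set.
\begin{itemize}
\item[(i)] If $\#Y<gK$, then at most $\#Y/g$ nodes are heavy for $Y$.
\item[(ii)] After deleting $Y$ and all nodes that are heavy for $Y$, the graph has $g$-expansion up to $K$.
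\end{itemize}
\end{lemma}

\begin{proof}
(i) If there were $K$ heavy nodes, the definition would give $\#Y\ge gK$. So there are fewer, and we can apply the definition to the set of all of them. (ii) If $S$ has no heavy nodes, then $\N(S)\setminus Y$ contains more than half of the neighbors of each node in $S$.
\end{proof}

For a matching $V$, let $Y(V)$ be the set of its right endpoints. We call $V$ {\em closed} if it covers all nodes that are heavy for $Y(V)$. In a robust expander all left degrees are positive, so the empty matching is closed. The next lemma is a variant of the reservation technique of~\cite{abcrss,dn,bz}.

\begin{lemma}\label{lem:closed}
Assume $\frac12$-robust $8$-expansion up to $K$. Let $V$ be a closed matching, let $V_0\subseteq V$ have at most $K$ edges, and let $A$ be a set of at most $K$ left nodes. With $O(N^3)$ operations, one can compute a closed matching that contains $V_0$ and covers $A$.
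\end{lemma}

\begin{proof}
We start with $W=V_0$ and enlarge this matching in 2 stages.

\medskip\noindent
{\em First stage.} While some uncovered node is heavy for $Y(W)$, add its edge from $V$ to $W$. This edge exists because $W\subseteq V$ and $V$ is closed. Let $V_1$ be the resulting closed matching, and let $F$ be the graph without the endpoints of $V_1$.

\medskip\noindent
{\em Second stage.} While some uncovered node $x$ belongs to $A$ or is heavy for $Y(W)$, find an augmenting path for $W\setminus V_1$ in $F$ that starts at $x$, and augment along it. (We show below that the path exists.)

\medskip\noindent
Covered nodes stay covered on both sides. Hence there are at most $N$ steps, each using $O(N^2)$ operations, and the final matching has the required properties.

{\em Proof that $\#W<3K$ at all times.} Since $Y(W)$ only grows, each covered left node is an endpoint of $V_0$, belongs to $A$, or is heavy for the current $Y(W)$. The size of $W$ grows in steps of~1. If it reached $3K$, lemma~\ref{lem:heavy}(i) would give $3K\le K+K+3K/8$, which is false.

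{\em Proof that the augmenting path exists.} Since $V_1$ is closed, $F$ has $8$-expansion up to $K$ by lemma~\ref{lem:heavy}(ii). Thus it has $1$-expansion up to $8K$. The node $x$ and the left endpoints of $W\setminus V_1$ are at most $3K$ nodes, so by Hall's theorem they have a matching in $F$. Its symmetric difference with $W\setminus V_1$ contains the path.
\end{proof}

\section{Fast online matching}\label{sec:fast}

A {\em layer} of a graph is the subgraph induced by all left nodes and some of the right nodes. Layers may overlap or coincide. We treat each layer as having its own copies of its right nodes. A list of $O(\log N)$ layers is {\em accessible} if for each right node, the bit string indicating which layers contain it can be computed in time $O(\log N)$. For $8\le g\le N$, let
\[
  m(g)=2\Big\lceil\frac{6\log N}{\log g}\Big\rceil+2\;\le\;\frac{16\log N}{\log g}.
\]

\begin{proposition}\label{prop:layers}
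Suppose a graph has an accessible list of $m(g)$ layers, each with $\frac12$-robust $g$-expansion up to $K$. If each right node lies in at most $\ell$ of the layers, then the graph has fast online matching up to $K$ with load $\ell$.
\end{proposition}

We first treat games of bounded length. The rule is the first-fit rule of~\cite{mrs,bz}. We let it keep retracted edges for a while, so that Requester gains nothing by repeating a few requests.

\begin{lemma}\label{lem:greedy}
Let $g\ge8$, and consider an accessible list of $L$ layers with $g$-expansion up to $K$. In the game with parameter $K$, there is a strategy with runtime $O(D\log N)$ per move that serves the first $\lfloor g^{L/2}\rfloor$ requests with load $1$ in each layer.
\end{lemma}

\begin{proof}
Each layer holds a matching of {\em stored} edges, which includes its edges in $M$. After its creation, an edge remains stored as long as it is in $M$ or is among the last $K$ edges created in its layer. Hence a layer stores at most $2K$ edges.

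\medskip\noindent
{\em Match generation for $x$.} If $x$ has a stored edge, return it. Otherwise, find the first layer in which some neighbor $y$ of $x$ is not covered by a stored edge. Create the edge $(x,y)$ in this layer and return it. If there is no such layer, the strategy fails.

\medskip\noindent
{\em Data structure.} Each right node has an $L$-bit string that marks the layers in which it is covered. The required layer and neighbor are found with $O(D)$ operations on such strings. Each left node records its stored edge and whether this edge is in $M$ or among the last $K$ of its layer. Each layer has a queue of its last $K$ created edges. A creation pushes at most 1 edge out of a queue, and a retraction concerns only 1 edge. Thus each move takes time $O(D\log N)$.

\medskip\noindent
Suppose the strategy fails. Let $a_i$ be the number of creations in layer $i$ until the first failure. We count the failure as a creation in layer $L+1$, so $a_{L+1}=1$. We show that $a_i\ge(\frac g2-1)a_{i+1}$ for all $i\le L$. Since $\frac g2-1\ge\sqrt g$, it follows that $a_1\ge g^{L/2}$, which proves the lemma.

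We use 2 observations. When $x$ causes a creation in layer $i+1$, all its neighbors in layer $i$ are covered. Also, any $K$ or fewer consecutive creations in a layer are caused by different left nodes, because these edges are all still stored when the last one is created.

If $a_{i+1}\le K$, then by expansion at least $ga_{i+1}$ right nodes of layer $i$ have been covered at some time. Thus $a_i\ge ga_{i+1}$.

If $a_{i+1}>K$, take $\lfloor a_{i+1}/K\rfloor\ge a_{i+1}/(2K)$ disjoint runs of $K$ consecutive creations in layer $i+1$. During a run, at least $gK$ right nodes of layer $i$ are covered at some time, and at most $2K$ are covered at its start. So at least $(g-2)K$ creations in layer $i$ happen during each run. Summing over the runs gives the bound.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:layers}.]
Let $L=\lceil6\log N/\log g\rceil$ and $T=N^3$, so that $T\le g^{L/2}$. Divide the layers into 2 {\em teams}. Each team has $L$ greedy layers and 1 reserve layer, and it maintains a closed matching $V$ in its reserve layer. A global table records for each active node its match and the layer of this match.

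The game is divided into phases of $T$ requests. In each phase one team serves and the other prepares, and after the phase they swap roles. Initially the matchings $V$ and the sets $Y_i$ below are empty, and the first team serves without preparation.

\medskip\noindent
{\em Preparation.} Scan the global table and collect the edges that belong to the team in a set $M_0$. Let $Y_i$ be the set of right endpoints of $M_0$ in the $i$-th greedy layer. Let $A$ be the set of left nodes that, for some $i$, are heavy for $Y_i$ in this layer. Let $V_0$ be the part of $M_0$ in the reserve layer. Replace $V$ by the matching of lemma~\ref{lem:closed}. Finally, erase the team's data structure of lemma~\ref{lem:greedy}, and mark each $Y_i$ as unavailable in its layer.

\medskip\noindent
{\em Match generation for $x$.} If the matching $V$ of the serving team covers $x$, return this edge. Otherwise, use the strategy of lemma~\ref{lem:greedy} on the greedy layers of the team, with the sets $Y_i$ and the left endpoints of $V$ deleted.

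\medskip\noindent
{\em Retraction.} Update the global table. If the edge was returned by the greedy strategy in the current phase, pass the retraction to this strategy.

\medskip\noindent
The preparation uses $O(N^3)$ operations. We perform a constant number of them at each request of the phase. Hence each move takes time $O(D\log N)$. It remains to verify 3 claims.

\medskip\noindent
\textbf{Proof that lemma~\ref{lem:closed} applies.} A team issues no edges while it prepares. So, although the scan takes many moves, all edges of $M_0$ were in $M$ at the start of the phase, and $\#M_0\le K$. For the same reason, $M_0$ contains all edges of the team that are still in $M$ at the end of the phase. By lemma~\ref{lem:heavy}(i), $\#A\le\sum_i\#Y_i/g\le K$. Each reserve edge in $M$ was taken from $V$ and has been kept by all later preparations. Hence $V_0\subseteq V$.

\medskip\noindent
\textbf{Proof that each request is served.} The matching $V$ covers $A$. By lemma~\ref{lem:heavy}(ii), the graphs on which the greedy strategy runs have $g$-expansion up to $K$. It receives at most $T$ requests in a phase, so it does not fail.

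\medskip\noindent
\textbf{Proof that the load is at most $\ell$.} It suffices to show that each layer has load~1. In a reserve layer, all edges of $M$ belong to the matching $V$. In the $i$-th greedy layer, edges from earlier phases are disjoint by induction and end in $Y_i$. The new edges avoid $Y_i$ and are disjoint by lemma~\ref{lem:greedy}.
\end{proof}

\section{Layers from a random coloring}\label{sec:color}

\begin{lemma}\label{lem:color}
Consider a graph with left degree $D$ and $(\frac12-\eps)$-robust $g$-expansion up to $K$, where $0<\eps<\frac12$. Color its right nodes independently and uniformly with $P\le\eps^2g/(256\log N)$ colors. With probability at least $1-1/N$, each color defines a layer with $\frac12$-robust $\frac{\eps g}{16P}$-expansion up to~$K$.
\end{lemma}

We first derive the upper bounds from the lemma.

\begin{proof}[Proof of theorem~\ref{th:robust}.]
For (a), apply proposition~\ref{prop:layers} with all layers equal to the whole graph.

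For (b), first assume $g<256\eps^{-2}\log N$. Then the load in (a) equals $16\Lambda(N,g)\frac{g+\log N}{\log N}$, which is small enough, and 1 color suffices. Otherwise, let $P$ be the largest power of 2 allowed in lemma~\ref{lem:color}, and let $g'=\eps g/(16P)$. Then
\[
  P\ge\frac{\eps^2g}{512\log N}\qquad\text{and}\qquad g'\ge\frac{16\log N}{\eps}\ge32.
\]
A coloring is suitable if it satisfies the conclusion of the lemma. Let $m=m(g')$, and for $i\le m$, let the $i$-th layer be given by color $i\bmod P$. This list is accessible, since the bit string of a node is a shift of a fixed periodic string. Proposition~\ref{prop:layers} gives load $\lceil m/P\rceil$.

If $m\le P$, the load is 1. Otherwise $P<16\log N$, and hence $g=16Pg'/\eps\le16g'^2\le g'^3$. Since $g\ge\log N$, we obtain
\[
  \frac mP\;\le\;\frac{48\log N}{\log g}\cdot\frac{512\log N}{\eps^2g}\;\le\;2^{16}\eps^{-2}\Lambda(N,g).\qedhere
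\]
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:main}.]
We may assume $\eps\le\frac12$. By \eqref{eq:robust}, the graph has $(\frac12-\frac\eps2)$-robust $g$-expansion with $g=\eps D/2$. If $D\ge(16/\eps)^2$, then $g\ge8\sqrt D$. Hence $\log g\ge\frac12\log D$ and $\Lambda(N,g)\le\frac4\eps\Lambda(N,D)$, and both parts follow from theorem~\ref{th:robust}.

For smaller $D$, both parts only claim load $O(\log N)$. Replace each right node by $k=\lceil8/\eps\rceil$ clones. By \eqref{eq:robust}, the new graph has $\frac12$-robust $8$-expansion up to $K$. Apply theorem~\ref{th:robust}(a) and merge the clones, which multiplies the load by at most $k$. (If $kD>N$, then $N$ is bounded and the claim is trivial.)
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:spectral}.]
Let $\lambda=2^{-13}D/\log N$ and $g=(D/(8\lambda))^2=2^{20}\log^2N$. Let $\#S\le N/(8g)$, and let $Z$ contain at least a quarter of the neighbors of each node in $S$. By the expander mixing lemma, the number of edges between $S$ and $Z$ is at most $D\#S\#Z/N+\lambda\sqrt{\#S\#Z}$. It is also at least $D\#S/4$. Hence $\#Z\ge N/8$ or $\lambda\sqrt{\#S\#Z}\ge D\#S/8$, and in both cases $\#Z\ge g\#S$. Now apply theorem~\ref{th:robust}(b) with $\eps=\frac14$, and note that $\Lambda(N,g)\le2^{-20}$.
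\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:color}.]
We use Chernoff's bounds: if $X$ is a sum of independent variables in $[0,\Delta]$ with $\mathbb EX=\mu$, and $0<\gamma\le1$, then
\[
  \Pr[X\le(1-\gamma)\mu]\le\exp\Big(-\frac{\gamma^2\mu}{2\Delta}\Big),\qquad
  \Pr[X\ge(1+\gamma)\mu]\le\exp\Big(-\frac{\gamma^2\mu}{3\Delta}\Big).
\]
We require 2 properties of the coloring. The first is that each left node has at most $(1+\frac\eps2)D/P$ neighbors of each color. Since $D\ge g$, this fails for a given node and color with probability at most $\exp(-\eps^2D/(12P))\le N^{-5}$.

For the second, fix a color $c$ and a left set $S$ of size $s$ with $1\le s\le K$. Call a right node {\em crowded} if it has more than $\Delta=2D/g$ neighbors in $S$. There are at most $gs/2$ crowded nodes. By robust expansion, at most $s/2$ nodes of $S$ have $(\frac12-\eps)D$ or more crowded neighbors. (A similar count appears in~\cite{z}.) Let $S'$ consist of the other nodes of $S$, and let $s'=\#S'\ge s/2$.

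Let $X$ be the number of edges from $S'$ to uncrowded nodes of color $c$. Each right node contributes independently, and at most $\Delta$. The mean satisfies $\mu\ge(\frac12+\eps)Ds'/P$, so $\mu/\Delta\ge gs/(8P)$. Since $(1-\frac\eps2)(\frac12+\eps)\ge\frac12+\frac\eps2$, the inequality
\begin{equation}\label{eq:X}
  X\ge\big(\tfrac12+\tfrac\eps2\big)Ds'/P
\end{equation}
fails with probability at most $\exp(-\eps^2gs/(64P))\le N^{-5s}$. The second property is that \eqref{eq:X} holds for all $c$ and $S$. As $P\le N$, the probability that one of the properties fails is at most $N^{-3}+N\sum_{s\ge1}N^{-4s}\le1/N$.

Assume both properties. Let $Z$ contain at least half of the neighbors of color $c$ of each node in $S$. By the first property, at most $(\frac12+\frac\eps4)Ds'/P$ edges go from $S'$ to nodes of color $c$ outside $Z$. By \eqref{eq:X}, at least $\eps Ds'/(4P)$ edges go from $S'$ to uncrowded nodes in $Z$. Therefore
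\[
  \#Z\;\ge\;\frac{\eps Ds'}{4P\Delta}\;\ge\;\frac{\eps g}{16P}\,s.\qedhere
\]
\end{proof}

\section{Lower bounds on the load}\label{sec:lower}

We prove theorem~\ref{th:lower}. If the algorithm fails to return an edge at a requested node, we consider its load to be infinite.

\subsection*{Algorithms without advice}

We use the classical tournament from online load balancing, see~\cite{anr}, and hide it from the probes.

\begin{proof}[Proof of theorem~\ref{th:lower}(a).]
Let $h=\lfloor\log N/(4\log D)\rfloor\ge\log N/(8\log D)$. The right side has $D^h\le N^{1/4}$ {\em core} nodes, each of degree $\Delta=\lfloor N^{3/4}/2\rfloor$. In addition, each left node owns $D$ right nodes, to which no other left node is adjacent. Each left node will receive one of 3 types. An {\em idle} node is adjacent to the $D$ nodes that it owns. A {\em dummy} is adjacent to $D-1$ of them and to 1 core node. A {\em tournament} node is adjacent to $D$ core nodes.

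\medskip\noindent
{\em Answering probes.} We decide the types while simulating the algorithm. If it probes an undecided left node or a node owned by one, this left node becomes idle. If it probes an unfilled entry in the list of a core node, we turn an undecided node into a dummy and put it there.

\medskip\noindent
{\em Requester's moves.} A recursive procedure produces a core node with load $j$. For $j=0$, take a core node that has not been taken before. For $j\ge1$, produce $D$ nodes with load $j-1$. Turn an undecided node into a tournament node adjacent to them, put it in an unfilled entry of each of their lists, and request it. One of the $D$ nodes now has load $j$. Retract the edges at the other $D-1$ nodes.

\medskip\noindent
For $j=h$, there are at most $N^{1/4}$ requests and $2N^{1/4}$ moves. Each level of the recursion holds at most $Dh$ edges, so at most $Dh^2\le K$ nodes are active. Each probe or request decides at most 1 left node. Hence at most $3N^{1/4+\delta/2}<\Delta$ nodes are decided, and no list runs out of entries. At the end, fill the remaining entries with at most $N/2$ new dummies, and make all other nodes idle. On this fixed graph, the algorithm behaves as in the simulation and reaches load $h$.

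The graph is a forest, because each tournament node joins $D$ different components. Counting the edges between a nonempty left set $S$ and $\N(S)$ gives $D\#S<\#S+\#\N(S)$. Thus the graph has $(D-1)$-expansion.
\end{proof}

\subsection*{Algorithms with advice}

Let
\[
  \eta=\delta/10,\qquad n=\lceil N^{1-2\delta}\rceil,\qquad B=\lfloor N/n\rfloor,\qquad \rho=N^{-\eta},\qquad q=2N^{6\eta}.
\]

\noindent
{\em The random graph.} Let $R$ be a set of $nD$ right nodes. There are $B$ {\em blocks} of $n$ left nodes. Independently for each block, order $R$ uniformly at random and cut the result into $n$ lists of length $D$. These are the adjacency lists of the nodes in the block. Each $y\in R$ has exactly 1 neighbor in block $b$, and this is the $b$-th entry of its list. The remaining fewer than $n$ left nodes receive $D$ private neighbors each and are never requested. The right size is at most $2nD\le N^{1-\delta}/\log N$. Note that the answer to a probe depends on at most 1 block.

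By lemma~\ref{lem:expander} in the appendix, the graph has $(D-2)$-expansion up to $K$ with probability $1-o(1)$. We need a second property.

\begin{definition*}
A {\em certificate} specifies the contents of at most $q$ blocks. A {\em test} is a set of pairs $(z,\pi)$, where $z\in R^D$ and $\pi$ is a certificate. A graph {\em accepts $z$ with $\pi$} if $(z,\pi)$ is in the test and the graph agrees with $\pi$. A left node in a block is a {\em hit} if its adjacency list is accepted with a certificate that does not specify its block. A graph is {\em bad} for the test if it accepts at least a fraction $\rho$ of $R^D$ but has no hit.
\end{definition*}

\begin{lemma}\label{lem:hit}
For each test, the random graph is bad with probability at most $3\exp(-N^{1-9\eta}/2048)$.
\end{lemma}

\begin{proof}
Independently of the graph, choose a uniformly random set $J$ of $k=\lfloor B/(2q)\rfloor$ blocks. Let $W$ be the set of tuples that are accepted with a certificate that avoids $J$. Let $E$ be the event that $W$ has density at least $\rho/4$ in $R^D$ and contains no adjacency list from the blocks in $J$. We estimate $\Pr[E]$ in 2 ways.

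Fix a bad graph, and fix one certificate for each accepted tuple. This certificate meets $J$ with probability at most $qk/B\le\frac12$. By Markov's inequality, with probability at least $\frac13$, at least a quarter of the accepted tuples are in $W$. In this case $E$ holds, since there is no hit. Hence $\Pr[\text{bad}]\le3\Pr[E]$.

Now fix $J$ and all blocks outside $J$. This determines $W$. Assume its density is at least $\rho/4$. In each block of $J$, reveal the first $r=\lfloor\rho n/(8D)\rfloor$ lists one by one. Given the earlier lists, the next one is a uniform element of $R^D$, conditioned on its entries being distinct and unused in the block. A uniform element violates this condition with probability at most $D\cdot rD/(nD)\le\rho/8$. So the next list is in $W$ with probability at least $\rho/8$. Thus $\Pr[E]\le\exp(-\rho rk/8)$.

For large $N$, we have $r\ge\rho n/(16D)$, $k\ge B/(4q)$, and $nB\ge N/2$. Hence
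\[
  \frac{\rho rk}{8}\;\ge\;\frac{\rho^2N}{1024\,Dq}\;\ge\;\frac{N^{1-9\eta}}{2048}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:lower}(b).]
Let $\Lambda=\Lambda(N,D)$, and let $\ell$ be the largest integer below $\eta^2\Lambda/12$. We must force a load above $\ell$, and we may assume $\ell\ge1$. Define
\[
  h=\Big\lfloor\frac{\eta\log N}{\log(3D)}\Big\rfloor,\qquad
  \beta=\frac12\min\Big\{1,\frac{\eta\log N}{D}\Big\}.
\]
From $12/\eta^2<\Lambda\le\log N/\log D$ we get $h\ge1$, and hence $h\ge\eta\log N/(6\log D)$. Also $\beta\ge\eta\log N/(2(D+\log N))$ and $1-\beta\ge4^{-\beta}$. Therefore
\begin{equation}\label{eq:beta}
  h\beta\ge\eta^2\Lambda/12>\ell\qquad\text{and}\qquad(1-\beta)^D\ge\rho.
\end{equation}
Let $T_0=0$, $T_{j+1}=2DT_j+1$, and $w_j=j(D\ell+1)$. Then $T_h\le(3D)^h\le N^\eta$. Since $\ell\le\log N$, we also have $w_h\le D\log^2N\le K$.

\medskip\noindent
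{\em Plays and extensions.} A {\em play} is a sequence of Requester's moves, each described by a left node in a block. The set of active nodes depends only on this sequence and not on the graph. A play is {\em short} if it has at most $T_h$ moves and never has more than $w_h$ active nodes.

A {\em $j$-extension} of a play $\sigma$ is a play that continues $\sigma$ by at most $T_j$ moves, retracts no edge that is present at the end of $\sigma$, and never has more than $w_j$ additional active nodes. A short play is {\em $j$-free} if it has at most $T_h-T_j$ moves and ends with at most $w_h-w_j$ active nodes. All $j$-extensions of a $j$-free play are short.

\medskip\noindent
{\em Choice of the graph.} We define a test for each advice string, each $j<h$, each $(j+1)$-free play $\sigma$, and each function $f\colon R\to\{0,\dots,\ell\}$. It contains $(z,\pi)$ if there is a $(j+1)$-extension $\sigma'$ of $\sigma$ such that
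\begin{itemize}
\item $\sigma'$ has fewer than $T_{j+1}$ additional moves and ends with fewer than $w_{j+1}$ additional active nodes,
\item when the algorithm runs on $\sigma'$ with this advice and probes are answered according to $\pi$, all probed blocks and all blocks of requested nodes are specified by $\pi$, and
\item after this run, each entry $y$ of $z$ has load at least $f(y)$.
\end{itemize}
These tests do not depend on the graph. Their number is at most
\[
  2^{N^{1-10\eta}+1}\cdot h\cdot(2N+1)^{N^\eta}\cdot(\ell+1)^{nD}=\exp(O(N^{1-10\eta})).
\]
By lemma~\ref{lem:hit} and the union bound, some graph has $(D-2)$-expansion up to $K$ and is bad for none of the tests. Fix this graph.

Suppose that with some advice, the algorithm keeps the load at most $\ell$ on all short plays. For a $j$-free play $\sigma$ and $y\in R$, let $f_j(\sigma,y)$ be the largest load of $y$ at the end of a $j$-extension of $\sigma$. We claim that for all $j\le h$ and all $j$-free $\sigma$,
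\begin{equation}\label{eq:claim}
  \frac1{\#R}\sum_{y\in R}f_j(\sigma,y)\;\ge\;j\beta.
\end{equation}
For $j=h$ and the empty play, this contradicts $h\beta>\ell$. So it remains to prove the claim.

\medskip\noindent
\textbf{Proof of the claim.} We use induction on $j$, and the case $j=0$ is trivial. Assume \eqref{eq:claim} holds for $j$. Let $\sigma$ be $(j+1)$-free, let $f=f_{j+1}(\sigma,\cdot)$, and suppose that the average of $f$ is less than $(j+1)\beta$.

Choose $y_1,\dots,y_D\in R$ independently and uniformly. Let $\sigma_0=\sigma$. To obtain $\sigma_i$, take the lexicographically first $j$-extension of $\sigma_{i-1}$ that gives $y_i$ the load $f_j(\sigma_{i-1},y_i)$. Then retract, in a fixed order, all edges that this extension has added, except those at $y_i$. Each such step adds at most $2T_j$ moves and leaves at most $\ell$ additional active nodes. Hence, for all $i\le D$, the play $\sigma_{i-1}$ is $j$-free, and each of its $j$-extensions is a $(j+1)$-extension of $\sigma$. This implies
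\[
  f_j(\sigma_{i-1},y)\le f(y)\qquad\text{for all }y\in R.
\]
Both sides are integers, and by the induction hypothesis their averages differ by less than $\beta$. So equality holds for at least a fraction $1-\beta$ of all $y$. The play $\sigma_{i-1}$ depends only on $y_1,\dots,y_{i-1}$. Thus, whatever these values are, $y_i$ reaches load $f(y_i)$ with probability at least $1-\beta$. Later steps do not decrease this load.

By \eqref{eq:beta}, with probability at least $\rho$, each $y_i$ has load at least $f(y_i)$ after $\sigma_D$. This play has at most $2DT_j<T_{j+1}$ additional moves and ends with at most $D\ell<w_{j+1}$ additional active nodes. It involves at most $N^\eta(N^{5\eta}+1)\le q$ blocks. So in the test for our advice, $j$, $\sigma$, and $f$, the graph accepts at least a fraction $\rho$ of $R^D$.

The graph is not bad, so it has a hit $x$. This means that there is a play $\sigma'$ as in the definition of the test, in which $x$ is never requested, and after which each neighbor $y$ of $x$ has load at least $f(y)$. Append a request of $x$. The result is still a $(j+1)$-extension of $\sigma$, and the match $y$ of $x$ now has load at least $f(y)+1$. This contradicts the definition of $f$. The claim and the theorem are proven.
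\end{proof}

\begin{remark*}
The lower bound concerns the worst expander, and graphs with extra structure can do better. Suppose a graph with $(D-2)$-expansion has its right side divided into $D$ known parts, with each left node having 1 neighbor in each part. Any 20 parts form a layer with $18$-expansion, and hence with $\frac12$-robust $8$-expansion. So proposition~\ref{prop:layers} gives load 1 already for $D\ge120\log N$.
\end{remark*}

\appendix

\section{The random graph is a lossless expander}\label{app:expander}

\begin{lemma}\label{lem:expander}
With probability $1-o(1)$, the random graph of section~\ref{sec:lower} has $(D-2)$-expansion up to $N^{1-5\delta}$.
\end{lemma}

\begin{proof}
This is the standard union bound. Nodes outside the blocks have private neighbors and can be ignored. Fix a set $S$ of $s\le N^{1-5\delta}$ nodes in the blocks, and reveal its $sD$ edges one by one. Each endpoint is uniform among the nodes of $R$ that have not yet been revealed in its block, and there are at least $nD/2$ of these. So it repeats an earlier endpoint with conditional probability at most $2s/n$.

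If $\#\N(S)<(D-2)s$, there are at least $2s$ repetitions. The probability that this happens for some set of size $s$ is at most
\[
  \binom Ns\binom{sD}{2s}\Big(\frac{2s}n\Big)^{2s}
  \;\le\;\Big(\frac{\mathrm e^3D^2Ns}{n^2}\Big)^s
  \;\le\;\big(\mathrm e^3N^{-4\delta/5}\big)^s,
\]
where $\mathrm e=\exp(1)$. The sum over $s\ge1$ is $o(1)$.
\end{proof}

\section{Related work on matching}

\textbf{Matching in a fixed graph.} The earlier strategies with load 1 that apply to all lossless expanders need exponential time~\cite{ffp} or polynomial time~\cite{abcrss,bz}. The theorem of Aggarwal et al.\ is restated and applied to embedding problems in~\cite{dkn}. Dragani\'c and Nenadov~\cite{dn} generalize it to obtain edge-disjoint paths with removals. They rearrange reserved edges along alternating walks, as we do in lemma~\ref{lem:closed}. Zimand~\cite{z} assigns to each request most of its neighbors, with logarithmic sharing and in time polynomial in $K$, provided that departures happen in stack order.

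\medskip\noindent
\textbf{Matching in an unknown graph.} If the neighbors of a node are revealed only when it is requested, logarithmic load is unavoidable in general~\cite{anr}. Theorem~\ref{th:lower}(a) shows that a few probes into a fixed expander do not help against the tournament. Giving the right nodes a fixed random priority is the idea of the Ranking algorithm~\cite{kvv}. There it yields a large matching in expectation against an oblivious opponent. In section~\ref{sec:color}, expansion allows a union bound over all left sets, so one coloring serves all plays.

\medskip\noindent
\textbf{Hitting sets.} Lemma~\ref{lem:hit} says that the adjacency lists of a random graph hit each dense set defined by short certificates, even though the certificates refer to the graph itself. This is an analogue, in the probe model, of Rudich's notion of demi-bits~\cite{rudich}.

\end{document}
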